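\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\title{A short proof that $p$-seminormality and steadfastness deform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Steadfast rings are those over which a polynomial ring in one variable
  satisfies a form of cancellation. Among reduced rings, they are detected by
  Swan's $p$-seminormality. Bauman, Ellers, Hu, Murayama, Nair, and Wang
  showed that $p$-seminormality and steadfastness deform for reduced
  Noetherian local rings, extending Heitmann's theorem on seminormality.
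  We give a short proof of their theorem, and hence of Heitmann's.
  It uses no completion, and comes down to the fact that a square-zero ideal
  in a nonzero Artinian ring has smaller length than the ring.
\end{abstract}

\maketitle

\section{Introduction}
A ring cannot always be recovered from a polynomial ring over it. Hochster's
example \cite{Hoc72} shows this, answering a question raised in
\cite{CE71,AEH72}. Hamann \cite{Ham75} studied a relative form of the
question, and called a ring $A$ \textsl{steadfast} if every $A$-algebra that
becomes isomorphic to $A[X]$ after adjoining variables to both is already
isomorphic to $A[X]$. Through the work of Hamann, Asanuma \cite{Asa78}, and
Swan \cite{Swa80}, it is known that a reduced ring is steadfast exactly when
it is \textsl{$p$-seminormal} for every prime $p$. Swan's notion makes sense
for every integer $p$, and for $p=0$ it is ordinary seminormality.\medskip

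One says that a property \textsl{deforms} if it passes from $A/yA$ to $A$
whenever $y$ is a nonzerodivisor in the maximal ideal of a Noetherian local
ring $A$. Known cases are collected in \cite[Table 2]{Mur22}. Heitmann
\cite[Main Theorem]{Hei08} proved that seminormality deforms. Bauman, Ellers,
Hu, Murayama, Nair, and Wang \cite[Theorem A]{BEH+22} extended his argument to
all $p$ and drew the consequence for steadfastness.

The purpose of this paper is to give a simpler proof of their theorem. They
state it for local rings, but our argument needs only that $y$ lies in the
Jacobson radical.

\begin{thmA}
  Suppose that $y$ is a nonzerodivisor in the Jacobson radical of a Noetherian
  ring $A$.
  \begin{enumerate}[label=$(\roman*)$]
    \item For every integer $p$, the $p$-seminormality of $A/yA$ implies that
      of $A$.
    \item If $A/yA$ is both reduced and steadfast, then so is $A$.
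  \end{enumerate}
\end{thmA}

Like the earlier proofs, ours starts from a fraction $x\notin A$ with
$x^2,x^3,px\in A$ and from the ideal $I=(A:_Ax)$. We also take from Heitmann
the ideas of mapping suitable fractions into the total quotient ring of $A/yA$,
where the hypothesis applies, and of localizing at a minimal prime of $I+yA$.
The observation that $p\in I$, which handles the extra condition when $p\ne0$,
comes from \cite{BEH+22}.

The proofs differ from there on. The argument in \cite[\S\S4--5]{BEH+22},
which follows \cite{Hei08}, makes $I$ prime, completes $A$, and studies the
ring $B$ of integral fractions that multiply $I$ into $A$. It then constructs
generators of $B$ adapted to a filtration, and reaches a contradiction through
a dimension count, an extremal choice, and a $y$-adic approximation. We replace
all of this by one module $J$, obtained by saturating $I+Ax$ with respect to
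$y$. The hypothesis on $A/yA$ identifies $J/(I+yJ)$ with a square-zero ideal of
$A/(I+yA)$. On the other hand, $J/I$ agrees with $A/I$ up to powers of $y$, so
this ideal has the same length as the whole ring at a minimal prime of $I+yA$.
That is the contradiction.

\subsection*{Outline}
Definitions are recalled in \S\ref{sec:background}, and two standard lemmas are
proved in \S\ref{sec:steps}. The new argument is in \S\ref{sec:proof}. We use
no result of \cite{Hei08} or \cite{BEH+22}. Beyond textbook commutative
algebra, we rely only on Swan's description of $p$-seminormality and, to pass
from $(i)$ to $(ii)$, on Theorem \ref{thm:steadfast}.

\subsection*{Conventions}
Rings are commutative and unital. We write $Q(R)$ for the total quotient ring
of $R$, and $\ell$ for length.

\section{Preliminary background}\label{sec:background}
\subsection{\texorpdfstring{$p$}{p}-seminormality}
Swan defines $p$-seminormality using the seminormalization of a ring, and gives
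the following equivalent form.

\begin{definition}[{\cite[p.\ 219]{Swa80}}]\label{def:psn}
  Fix an integer $p$. A reduced ring $R$ is \textsl{$p$-seminormal} if,
  whenever $b,c,d\in R$ satisfy $b^3=c^2$, $d^2=p^2b$, and $d^3=p^3c$, some
  $a\in R$ satisfies $a^2=b$ and $a^3=c$. Reducedness is part of the
  definition.
\end{definition}

For Noetherian rings, this takes a familiar shape.

\begin{lemma}[cf.\ {\cite{Swa80}}]\label{lem:criterion}
  A reduced Noetherian ring $R$ is $p$-seminormal if and only if it contains
  every $x\in Q(R)$ with $x^2,x^3,px\in R$.
\end{lemma}

\begin{proof}
  The ring $Q(R)$ is a finite product of fields. Hence, if $b,c\in Q(R)$ and
  $b^3=c^2$, there is a unique $x\in Q(R)$ with $x^2=b$ and $x^3=c$: in each
  factor, it is $c/b$ if $b\ne0$ and $0$ otherwise.

  For $\Rightarrow$, apply Definition \ref{def:psn} to $(b,c,d)=(x^2,x^3,px)$.
  The resulting $a\in R$ equals $x$ by uniqueness. For $\Leftarrow$, given
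  $b,c,d$ as in the definition, take $x\in Q(R)$ with $x^2=b$ and $x^3=c$. Then
  $px$ and $d$ have the same square and the same cube, so $px=d\in R$.
  Therefore $x\in R$.
\end{proof}

\subsection{Steadfastness}
\begin{definition}[{\cite[p.\ 2]{Ham75}}]
  A ring $R$ is \textsl{steadfast} if every extension ring $B$ of $R$ that
  admits an $R$-algebra isomorphism
  $B[Y_1,\ldots,Y_n]\cong R[X,X_1,\ldots,X_n]$ for some $n\ge1$ is isomorphic
  to $R[X]$ as an $R$-algebra.
\end{definition}

The next result is due to Hamann \cite[Theorem 2.6]{Ham75}, Asanuma
\cite[Theorem 3.13]{Asa78}, and Swan.

\begin{theorem}[{\cite[Theorem 9.1]{Swa80}}]\label{thm:steadfast}
  A reduced ring is steadfast if and only if it is $p$-seminormal for every
  prime number $p$.
\end{theorem}

\section{Preliminary steps for Theorem A}\label{sec:steps}
The first lemma provides a ring of fractions whose elements can be reduced
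modulo $y$. It plays the role of \cite[Lemma 3]{Hei08}.

\begin{lemma}\label{lem:C}
  Let $A$ and $y$ be as in Theorem A, and assume that $A/yA$ is reduced. Let
  $S\subseteq A$ be the set of nonzerodivisors on $A/yA$, and put $C=S^{-1}A$.
  \begin{enumerate}[label=$(\roman*)$]
    \item We have $A\subseteq C\subseteq Q(A)$ and
      $A/yA\subseteq C/yC=Q(A/yA)$.
    \item If $t\in C$ and $yt\in A$, then $t\in A$.
    \item The ring $A$ is reduced, and every element of $Q(A)$ that is integral
      over $A$ lies in $C$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Localization commutes with quotients, so $C/yC=Q(A/yA)$ and
  $A/yA\to C/yC$ is injective. In particular, each element of
  $K=\ker(A\to C)$ has the form $ya$ with $a\in A$. Since $y$ remains a
  nonzerodivisor on $C$, we have $a\in K$. Thus $K=yK$, and $K=0$ by Nakayama's
  lemma. The elements of $S$ are therefore nonzerodivisors on $A$, which gives
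  $(i)$. For $(ii)$, note that $yt\in yC\cap A=yA$, and cancel $y$.

  Since $yA$ is radical, $A\smallsetminus S$ is the union of the finitely many
  primes $\fp_i$ minimal over $yA$. By prime avoidance, the localizations of
  $C$ at its maximal ideals are the rings $A_{\fp_i}$. The maximal ideal of
  $A_{\fp_i}$ is generated by the nonzerodivisor $y$, again because $yA$ is
  radical, so $A_{\fp_i}$ is a discrete valuation ring. Hence $C$ is reduced
  and integrally closed in $Q(C)=Q(A)$, which gives $(iii)$.
\end{proof}

The second lemma is a special case of the invariance of the Herbrand quotient.

\begin{lemma}[cf.\ {\cite[Appendix A.2]{Ful98}}]\label{lem:length}
  Let $N\subseteq M$ be modules over a ring $R$, and let $y\in R$ be a
  nonzerodivisor on $M$. If $M/N$ and $N/yN$ have finite length, then
  $\ell(M/yM)=\ell(N/yN)$.
\end{lemma}

\begin{proof}
  Computing $\ell(M/yN)$ in two ways gives
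  \[
    \ell(M/N)+\ell(N/yN)=\ell(M/yM)+\ell(yM/yN),
  \]
  and multiplication by $y$ is an isomorphism $M/N\to yM/yN$.
\end{proof}

\section{\texorpdfstring{$p$}{p}-seminormality and steadfastness
deform}\label{sec:proof}
We now prove the theorem stated in the introduction.

\begin{thmA}
  Suppose that $y$ is a nonzerodivisor in the Jacobson radical of a Noetherian
  ring $A$.
  \begin{enumerate}[label=$(\roman*)$]
    \item For every integer $p$, the $p$-seminormality of $A/yA$ implies that
      of $A$.
    \item If $A/yA$ is both reduced and steadfast, then so is $A$.
  \end{enumerate}
\end{thmA}

\begin{proof}
  Part $(ii)$ follows by applying $(i)$ to every prime $p$ and using Theorem
  \ref{thm:steadfast}. We prove $(i)$.

  Let $S$ and $C$ be as in Lemma \ref{lem:C}. That lemma shows that $A$ is
  reduced. By Lemma \ref{lem:criterion}, it suffices to show that every
  $x\in Q(A)$ with $x^2,x^3,px\in A$ lies in $A$. Such an $x$ is integral over
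  $A$, so $x\in C$. Define $A$-submodules $I\subseteq L\subseteq J$ of $C$ by
  \[
    I=\{a\in A\mid ax\in A\},\qquad
    L=I+Ax,\qquad
    J=\{t\in C\mid y^nt\in L\text{ for some }n\ge0\}.
  \]
  We must show that $I=A$. Call a submodule $W\subseteq C$ \textsl{saturated}
  if $t\in C$ and $yt\in W$ imply $t\in W$. The module $J$ is saturated by
  construction. So is $I$: if $yt\in I$, then $yt,ytx\in A$, and hence
  $t,tx\in A$ by Lemma \ref{lem:C}$(ii)$.

  \begin{step}\label{step:square}
    We have $L/I\cong A/I$ and $J^2\subseteq I$, and the $A$-module $J$ is
    finitely generated.
  \end{step}

  The hypotheses on $x$ give $x^2,p\in I$. Moreover $Ix\subseteq I$, because
  $a\in I$ implies $ax\in A$ and $(ax)x=ax^2\in A$. Consequently the surjection
  $A\to L/I$ sending $a$ to the class of $ax$ has kernel exactly $I$, and
  \[
    L^2=I^2+Ix+Ax^2\subseteq I.
  \]
  If $t,t'\in J$, then $y^ntt'\in L^2\subseteq I$ for some $n$, so $tt'\in I$
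  because $I$ is saturated. Thus $J^2\subseteq I$, and in particular
  $IJ\subseteq I$. Finally, since $x\in S^{-1}A$, there is some $s\in I\cap S$.
  As $s$ is a unit of $C$, the module $J$ is isomorphic to $sJ\subseteq I$,
  which is finitely generated.

  \begin{step}\label{step:ideal}
    The module $J/(I+yJ)$ is isomorphic to a square-zero ideal of $A/(I+yA)$.
  \end{step}

  Let bars denote images in $C/yC=Q(A/yA)$, so that $\bar A=A/yA$. For
  $t\in J$, Step \ref{step:square} gives $t^2\in I$ and then
  $t^3,pt\in IJ\subseteq I$. Hence $\bar t^{\,2},\bar t^{\,3},p\bar t\in\bar A$.
  Since $\bar A$ is $p$-seminormal, Lemma \ref{lem:criterion} yields
  $\bar t\in\bar A$. Therefore $\bar J$ is an ideal of $\bar A$, and
  $\bar J/\bar I$ is a square-zero ideal of $\bar A/\bar I=A/(I+yA)$.

  The kernel of the surjection $J\to\bar J/\bar I$ is $J\cap(I+yC)$. This
  equals $I+yJ$, since $I\subseteq J$ and $J$ is saturated. Thus
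  $J/(I+yJ)\cong\bar J/\bar I$.

  \begin{step}
    We have $I=A$.
  \end{step}

  Suppose not. Since $y$ lies in the Jacobson radical, $I+yA$ is a proper
  ideal. Choose a prime $\fp$ minimal over it, so that $D=(A/(I+yA))_\fp$ is a
  nonzero Artinian ring. Consider the $A_\fp$-modules
  \[
    N=(L/I)_\fp\subseteq M=(J/I)_\fp.
  \]
  Because $I$ is saturated, $y$ is a nonzerodivisor on $M$. By Step
  \ref{step:square}, we have $N/yN\cong D$. By the same step, $M/N=(J/L)_\fp$
  is finitely generated and killed by $I$. It is also killed by a power of $y$,
  by finite generation and the definition of $J$, so it has finite length.
  Lemma \ref{lem:length} now gives
  \[
    \ell(M/yM)=\ell(N/yN)=\ell(D).
  \]
  But by Step \ref{step:ideal}, $M/yM$ is isomorphic to a square-zero ideal of
  $D$. Such an ideal is proper, so $\ell(M/yM)<\ell(D)$. This contradiction
  shows that $I=A$, that is, $x\in A$.
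\end{proof}

\end{document}
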